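\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
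\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}

\title[Zero--cycles on Fano threefolds]{Effective zero--cycles on\\ geometrically rational Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C25; Secondary 14C35, 14G05, 14J45}
\keywords{Zero--cycle, Fano threefold, vector bundle.}

\begin{document}

\begin{abstract}
Let $X$ be a geometrically rational Fano threefold over a field $k$ of characteristic $0$, whose geometric Picard group is generated by a line bundle defined over $k$. There are eight families of such threefolds. For six of them we show that every zero--cycle whose degree exceeds an absolute constant is rationally equivalent to an effective one, answering a question of J.--L. Colliot--Th\'el\`ene in these cases. For the other two we prove the same when $X$ has a rational point, or when $k$ belongs to a class containing all number fields and local fields. We also show that zero--cycles on $X$ are determined by their classes in the Grothendieck group.
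\end{abstract}

\maketitle

\section{Introduction and Notation}
All fields in this paper have characteristic $0$. A threefold over a field $k$ is a smooth, projective, geometrically connected variety $X$ of dimension $3$, and $\overline X$ is its base change to an algebraic closure $\overline k$. A zero--cycle class $z\in\CH_0(X)$ is {\sl effective} if it contains an effective cycle.

By the Riemann--Roch theorem, each zero--cycle class of degree at least $g$ on a curve of genus $g$ is effective, whatever the ground field. Following C. Voisin, one says that a variety $X$ has {\sl bounded} $\CH_0$ if there is $N$ such that each class of degree at least $N$ in $\CH_0(X_F)$ is effective, for each extension $F$ of $k$. This also bounds the degrees of the closed points needed for computing the {\sl index} of $X_F$, i.e. the least positive degree of a zero--cycle.

Building on \cite{Cor} and \cite{CT--C}, J.--L. Colliot--Th\'el\`ene proved in \cite{CT} that geometrically rational surfaces have this property, and asked what happens for rationally connected varieties of higher dimension. Voisin improved his bounds for del Pezzo surfaces by means of rank $2$ bundles (see \cite{Vo1}). She also showed in \cite{Vo2} that boundedness can fail for Fano threefolds, e.g. for quartics. Thus the natural candidates for a positive answer in dimension $3$ are the geometrically rational Fano threefolds.

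We call a Fano threefold $X$ {\sl admissible} if $\overline X$ is rational and $\Pic(\overline X)$ is generated by an ample line bundle $\cO_X(h)$ defined over $k$. Then $\cO_X(h)$ is very ample and $\overline X$ is of one of the following eight types (see \cite{I--P}):
\begin{itemize}
\item $\bP^3$, or a quadric $Q\subseteq\bP^4$;
\item an intersection of two quadrics $V_4\subseteq\bP^5$, or the quintic del Pezzo threefold $V_5\subseteq\bP^6$;
\item a threefold $X_g\subseteq\bP^{g+1}$ with $h=-K_X$ and $h^3=2g-2$, where $g=7,9,10,12$.
\end{itemize}
The requirement that $h$ be defined over $k$ is automatic except for the types $\bP^3$ and $V_4$. Our first result is the following.

\begin{theorem}
\label{tMain}
There is an integer $N$ with the following property.

If $X$ is an admissible threefold over any field, not of type $V_4$ or $X_9$, then each $z\in\CH_0(X)$ with $\deg(z)\ge N$ is effective. In particular $X$ has bounded $\CH_0$.
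\end{theorem}

The case of quadrics is classical. A. Kuznetsov and Yu. Prokhorov proved in \cite{K--P} that threefolds of type $V_5$, $X_7$, $X_{12}$ with a rational point are $k$--rational. For these types the theorem is therefore only of interest when $X(k)=\emptyset$. On the other hand, their criteria show that a rational point is not enough for rationality in the types $V_4$, $X_9$, $X_{10}$.

For the two remaining types our answer is not complete. We say that $k$ is {\sl $3$--linked} if each element of $H^3(k,\bZ/2)$ is a symbol. Number fields, local fields, function fields of complex varieties of dimension up to $3$ and function fields of $p$--adic curves are all $3$--linked (see Example \ref{eLinked}).

\begin{theorem}
\label{tTwo}
There are an integer $N$ and, for each odd $d$, an integer $N_d$ with the following property.

If $X$ is an admissible threefold of type $V_4$ or $X_9$ over a field $k$ and $z\in\CH_0(X)$, then:
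\begin{enumerate}
\item $2z$ is effective if $\deg(z)\ge N$;
\item $z$ is effective if $\deg(z)\ge N$ and $k$ is $3$--linked;
\item $z$ is effective if $\deg(z)\ge N_d$ and $X$ has a closed point of odd degree at most $d$.
\end{enumerate}
In particular $X$ has bounded $\CH_0$ if its index is odd.
\end{theorem}

We do not know whether threefolds of these two types with even index always have bounded $\CH_0$ (see Remark \ref{rOpen}), and we do not compute the constants. A threefold of type $V_4$ with a rational point is birational to a quadric surface fibration over $\bP^1$, and zero--cycles on such fibrations have been studied in \cite{CT--S}. We are not aware of earlier boundedness results for the irrational threefolds of type $X_9$ or $X_{10}$.

The proofs replace zero--cycles by sheaves, which are easier to bound. This is allowed by our third theorem.

\begin{theorem}
\label{tInjective}
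Let $X$ be a threefold such that $\overline X$ is rational and $\Pic(X)=\Pic(\overline X)$.

Then the map $\CH_0(X)\to K_0(X)$ sending a closed point $x$ to $[\cO_x]$ is injective.
\end{theorem}

The study of Chow groups of twisted forms through $K$--theory goes back to \cite{M--S}; for threefolds see also \cite{Go}. We combine it with Kuznetsov's description in \cite{Ku2} of the derived categories of admissible threefolds. Uniform bounds are then extracted by means of ultraproducts, as in \cite{vD--S}.

Section \ref{sGeneral} collects the results that we quote. Theorem \ref{tInjective} is proved in Section \ref{sK}. In Section \ref{sCurves} we bound classes of twisted bundles on curves, and in Section \ref{sLift} we transfer this bound to zero--cycles, up to an obstruction in Galois cohomology. In Section \ref{sSymbols} we deal with the obstruction and prove Theorems \ref{tMain} and \ref{tTwo}.

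\section{General results}
\label{sGeneral}
Let $X$ be a threefold, and write $[z]\in K_0(X)$ for the image of $z\in\CH_0(X)$. We have
\begin{equation}
\label{eqChern}
c_1([z])=0,\qquad c_2([z])=0,\qquad c_3([z])=2z,\qquad [z]^\vee=-[z].
\end{equation}
Conversely, each $\xi\in K_0(X)$ with $\rk(\xi)=0$, $c_1(\xi)=0$ and $c_2(\xi)=0$ is of the form $[z]$. Indeed $c_1$ and $-c_2$ identify the first two graded pieces of the filtration by codimension of the support with $\CH^1(X)$ and $\CH^2(X)$ (see \cite{Fu}, Section 15.3).

If $\cA$ is an Azumaya algebra on $Y$, then $K_0(Y,\cA)$ and $D^b(Y,\cA)$ denote the Grothendieck group and the bounded derived category of coherent $\cA$--modules.

\begin{theorem}
\label{tKuz}
Let $R$ be a smooth integral $\bQ$--algebra and $\cX\to\Spec(R)$ a smooth projective family of admissible threefolds.

After inverting a non--zero element of $R$, there is an $R$--linear semiorthogonal decomposition of $D^b(\cX)$ into finitely many categories $D^b(Y^j,\cA^j)$, embedded by Fourier--Mukai functors. Each $\cA^j$ is an Azumaya algebra, and each $Y^j$ is either $\Spec(R)$ or a smooth projective curve over $R$ with geometrically connected fibres of genus at least $2$.
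\end{theorem}
\begin{proof}
This is the case of geometric Picard number $1$ of the main result of \cite{Ku2}. A curve occurs for the types $V_4$, $X_{10}$, $X_9$, $X_7$, with genus $2$, $2$, $3$, $7$ respectively.
\end{proof}

Such decompositions are compatible with base change (see \cite{Ku1}). Hence each homomorphism from $R$ to a field $F$ gives an isomorphism
\begin{equation}
\label{eqPhi}
\Phi_F\colon\bigoplus_jK_0(Y^j_F,\cA^j_F)\longrightarrow K_0(\cX_F),
\end{equation}
induced by kernels defined over $R$.

We write $H^n(Y,\bZ(j))$ for the {\sl \'etale} motivic cohomology of a smooth variety. We need the following facts (see \cite{Ka1}, \cite{Ka2}, \cite{CT--K}).
\begin{itemize}
\item For $n\le3$ the group $H^n(Y,\bZ(2))$ coincides with Zariski motivic cohomology. In particular $H^3(Y,\bZ(2))\cong H^1(Y,\cK_2)$, and this group vanishes for a field.
\item The cycle map $\cl\colon\CH^2(Y)\to H^4(Y,\bZ(2))$ is injective.
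\item For a field $F$ we have $H^4(F,\bZ(2))\cong H^3(F,\bQ/\bZ(2))$. Its $2$--torsion subgroup is $H^3(F,\bZ/2)$, by \cite{M--S}.
\item The groups $H^n(Y,\bZ(j))$ are the Galois hypercohomology groups of $R\Gamma(\overline Y,\bZ(j))$.
\end{itemize}

We also use the following results on quadratic forms over a field $F$, where $I$ is the fundamental ideal of the Witt ring (see \cite{E--K--M} and \cite{Lam}).
\begin{itemize}
\item The group $H^3(F,\bZ/2)\cong I^3/I^4$ is generated by symbols. The symbol $(a,b,c)$ vanishes if and only if the Pfister form $\langle\!\langle a,b,c\rangle\!\rangle$ is isotropic.
\item The sum of two symbols is a symbol if and only if their Pfister forms have a common $2$--fold Pfister factor (see \cite{E--L}).
\item A form of dimension $10$ with trivial discriminant and Clifford invariant is the sum of a hyperbolic plane and a scalar multiple of a $3$--fold Pfister form.
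\item If $Y$ is a smooth conic or the quadric of a $3$--fold Pfister form, then the kernel of $H^3(F,\bZ/2)\to H^3(F(Y),\bZ/2)$ consists of symbols (see \cite{Ar}).
\end{itemize}
Recall also that a class in $H^3(F,\bZ/2)$ which vanishes at the generic point of a smooth integral $F$--variety vanishes at all its points, by specialization.

Finally we fix our notation for ultraproducts. Let $(k_i)_{i\in\mathbb N}$ be a sequence of fields and $K$ their ultraproduct with respect to a non--principal ultrafilter. Assertions depending on $i$ are always understood to hold for all $i$ in some member of the ultrafilter. Thus a bounded sequence of integers is constant. A finite system of polynomial equations and inequations over $K$ is solvable if and only if the corresponding systems over the $k_i$ are solvable. A finite extension of $K$ is the ultraproduct of extensions of the $k_i$ of the same degree, and conversely.

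The field $K$ is the filtered union of its smooth finitely generated $\bQ$--subalgebras $R$, and each inclusion $R\subseteq K$ is induced by homomorphisms $R\to k_i$. A variety, sheaf or morphism over $K$ spreads out over some $R$. We call its base changes to the $k_i$ its {\sl components}, and we denote them by the subscript $i$.

Grothendieck groups, Chow groups and the cohomology groups above commute with this filtered limit, so their elements have components too. Taking components commutes with pull--backs, duals, Chern classes, cycle maps and Isomorphisms \eqref{eqPhi}. By generic flatness, the components of an effective class are effective. Similarly, the space of sections of a coherent sheaf on a projective $K$--variety is the ultraproduct of the spaces of sections of its components.

\section{Zero--cycles and the Grothendieck group}
\label{sK}
The next lemma is an instance of the descent computations of \cite{Ka1}.

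\begin{lemma}
\label{lDescent}
Let $p\colon X\to\Spec(k)$ be a threefold such that $\overline X$ is rational and $\Pic(X)=\Pic(\overline X)$.

Then $H^1(X,\cK_2)\cong\Pic(X)\otimes k^*$ via the product, and the sequence
\begin{equation}
\label{seqDescent}
0\longrightarrow H^4(k,\bZ(2))\stackrel{p^*}\longrightarrow H^4(X,\bZ(2))\longrightarrow H^4(\overline X,\bZ(2))
\end{equation}
is exact.
\end{lemma}
\begin{proof}
For a threefold $Y$ over $\overline k$ consider the maps
\begin{gather*}
H^n(\overline k,\bZ(2))\longrightarrow H^n(Y,\bZ(2)),\qquad n\le2,\\
\Pic(Y)\otimes\overline k^*\longrightarrow H^3(Y,\bZ(2)).
\end{gather*}
They are isomorphisms for $Y=\bP^3$. Blowing up a smooth connected centre $Z$ does not change $H^n(Y,\bZ(2))$ for $n\le2$. For $n=3$ it adds the summand $H^1(Z,\bZ(1))=\overline k^*$, corresponding to the exceptional divisor. Hence the maps are isomorphisms for $Y=\overline X$, by the weak factorization theorem (see \cite{AKMW}).

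The group $\Lambda:=\Pic(X)$ is free of finite rank. Choosing line bundles on $X$ which form a basis, we obtain a Galois equivariant morphism
$$
R\Gamma(\overline k,\bZ(2))\oplus\big(\Lambda\otimes R\Gamma(\overline k,\bZ(1))\big)[-2]\longrightarrow R\Gamma(\overline X,\bZ(2)).
$$
Its source has no cohomology in degree at least $4$, and it is an isomorphism in degree at most $3$. Thus the cohomology of its cone starts in degree $4$, with $H^4(\overline X,\bZ(2))$.

Both assertions follow by taking Galois hypercohomology, because $H^3(k,\bZ(2))=0$, $H^1(k,\bZ(1))=k^*$ and $H^2(k,\bZ(1))=H^1(k,\mathbb G_m)=0$.
\end{proof}

\medbreak
\noindent{\it Proof of Theorem \ref{tInjective}.}
Consider the Brown--Gersten--Quillen spectral sequence (see \cite{Qu}, Section 7)
$$
E_2^{a,b}=H^a(X,\cK_{-b})\Longrightarrow K_{-a-b}(X).
$$
Our map is the composite $\CH_0(X)=E_2^{3,-3}\to E_\infty^{3,-3}\subseteq K_0(X)$. The only differentials reaching the position $(3,-3)$ start from $E_2^{1,-2}=H^1(X,\cK_2)$ and from $E_3^{0,-1}\subseteq k^*$.

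The elements of $k^*$ come from $K_1(X)$, hence they are permanent cycles. By Lemma \ref{lDescent}, the group $H^1(X,\cK_2)$ is generated by the cocycles consisting of a prime divisor $D$ and a constant function $t\in k^*$ on it. Such a cocycle comes from the automorphism $t$ of $\cO_D$, i.e. from the group $K_1$ of the category of coherent sheaves supported in codimension at least $1$. Thus it is a permanent cycle as well. It follows that $E_2^{3,-3}=E_\infty^{3,-3}$.
\qed
\medbreak

\section{Twisted bundles on curves}
\label{sCurves}
Let $C$ be a smooth, projective, geometrically connected curve of genus $g\ge1$ over a field, and $\cA$ an Azumaya algebra of rank $n^2$ on $C$. By an {\sl $\cA$--bundle} we mean a coherent $\cA$--module which is locally free over $\cO_C$. Rank, degree and slope $\mu$ are those of the underlying $\cO_C$--module. Semistability and Harder--Narasimhan filtrations refer to $\cA$--submodules.

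Over the algebraic closure $\cA$ is the endomorphism algebra of a vector bundle, by Tsen's theorem. Thus Morita equivalence and the Riemann--Roch theorem give
\begin{equation}
\label{eqRR}
\chi_\cA(\cE,\cF)=\frac{\rk(\cE)\rk(\cF)}{n^2}\big(\mu(\cF)-\mu(\cE)+1-g\big)
\end{equation}
for non--zero $\cA$--bundles, where $\chi_\cA:=\dim\Hom_\cA-\dim\Ext^1_\cA$.

\begin{lemma}
\label{lSemistable}
Each $\eta\in K_0(C,\cA)$ of positive rank is the class of a semistable $\cA$--bundle.
\end{lemma}
\begin{proof}
The generic fibre of $\cA$ is a central simple algebra, so its modules are classified by their rank. Choosing a lattice in such a module, we find an $\cA$--bundle $\cE$ with $\rk(\cE)=\rk(\eta)$. By the localization sequence, $\eta-[\cE]$ is an integral combination of classes of simple torsion modules.

There is exactly one simple module $T_x$ supported at a closed point $x$. Both $\cE/\cE(-x)$ and $\cE(x)/\cE$ are non--zero direct sums of copies of $T_x$. Hence both $[\cE]-[T_x]$ and $[\cE]+[T_x]$ are classes of $\cA$--bundles. Iterating, we see that $\eta$ is the class of an $\cA$--bundle.

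Only finitely many concave lattice polygons with given end points lie below a given one. Thus we can choose an $\cA$--bundle $\cE$ of class $\eta$ whose Harder--Narasimhan polygon is minimal. Assume that $\cE$ is not semistable. Let $\cE_1$ be its maximal destabilizing submodule and $\cE_2:=\cE/\cE_1$. Since $\mu(\cE_2)<\mu(\cE_1)$ and $g\ge1$, Equality \eqref{eqRR} yields a non--split extension
\begin{equation}
\label{seqOpposite}
0\longrightarrow\cE_2\longrightarrow\cF\longrightarrow\cE_1\longrightarrow0,
\end{equation}
and $[\cF]=\eta$.

For a submodule $\cG\subseteq\cF$, let $\cG'\subseteq\cE_1\oplus\cE_2$ be the direct sum of its image in $\cE_1$ and of $\cG\cap\cE_2$. Then $\cG$ and $\cG'$ have the same rank and degree. Hence the polygon of $\cF$ lies on or below the one of $\cE_1\oplus\cE_2$, which is the polygon of $\cE$. By minimality they coincide.

Now let $\cG$ be the maximal destabilizing submodule of $\cF$. Then $\cG'$ has the rank and degree of $\cE_1$, whence $\cG'=\cE_1$ by the uniqueness of the maximal destabilizing submodule of $\cE_1\oplus\cE_2$. It follows that $\cG$ splits Sequence \eqref{seqOpposite}, a contradiction.
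\end{proof}

\begin{proposition}
\label{pCurve}
Let $K$ be the ultraproduct of the fields $k_i$. Let $Y$ be either $\Spec(K)$ or a smooth, projective, geometrically connected curve of positive genus over $K$, and $\cA$ an Azumaya algebra on $Y$.

If the classes $\eta_i\in K_0(Y_i,\cA_i)$ have constant rank and, in the case of a curve, constant degree, then they are the components of some $\eta\in K_0(Y,\cA)$.
\end{proposition}
\begin{proof}
Let $Y=\Spec(K)$. Then $\eta_i$ is a bounded, hence constant, multiple of the class of a minimal left ideal of $\cA_i$. The ultraproduct of these ideals is a left ideal of $\cA$, and the statement follows.

Let $Y$ be a curve with a very ample line bundle $\cO_Y(1)$. After adding a constant multiple of $[\cA_i]$, we can assume that $\eta_i=[\cE_i]$ with $\cE_i$ a semistable $\cA_i$--bundle, thanks to Lemma \ref{lSemistable}.

The sheaf $\cA$ embeds in a direct sum of copies of some $\cO_Y(t)$, so the slopes of the subsheaves of $\cA_i$ are bounded from above independently of $i$. Serre duality and the trace form of $\cA_i$ give
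$$
H^1\big(Y_i,\cE_i(m-1)\big)^\vee\cong\Hom_{\cA_i}\big(\cE_i,\cA_i\otimes\omega_{Y_i}(1-m)\big).
$$
By semistability this space vanishes for some $m$ independent of $i$. Thus $\cE_i(m)$ is globally generated, and we have a surjection $\cA_i(-m)^{\oplus a}\to\cE_i$ with $a=\chi(\cE_i(m))$ constant.

The kernel has constant rank and degree, and the slopes of its subsheaves are bounded from above. Hence the slopes of its quotient bundles are bounded from below, and its regularity is bounded. We obtain presentations
$$
\cA_i(-m')^{\oplus b}\stackrel{\varphi_i}\longrightarrow\cA_i(-m)^{\oplus a}\longrightarrow\cE_i\longrightarrow0
$$
with $m'$ and $b$ constant. The entries of $\varphi_i$ lie in $H^0\big(Y_i,\cA_i(m'-m)\big)$. Therefore the $\varphi_i$ are the components of a morphism $\varphi$ over $K$, and we can take $\eta:=[\operatorname{coker}(\varphi)]$.
\end{proof}

\section{Zero--cycles over ultraproducts}
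\label{sLift}
In this section $K$ is the ultraproduct of the fields $k_i$, $X$ is an admissible threefold over $K$, and $z_i\in\CH_0(X_i)$ are classes of constant degree $\delta$. No bound is assumed on the cycles representing the $z_i$.

\begin{lemma}
\label{lLift}
The classes $[z_i]$ are the components of some $\xi\in K_0(X)$ such that $\rk(\xi)=0$, $c_1(\xi)=0$, and $c_2(\xi)$ is killed by a power of $2$ and vanishes in $\CH^2(\overline X)$.
\end{lemma}
\begin{proof}
We spread $X$ out and apply Theorem \ref{tKuz}. The threefold $X_i$ becomes rational over $\overline{k_i}$, so the classes $\deg(h^3)z_i$ and $\delta h^3$ coincide over that field.

The summands of $\Phi_{k_i}^{-1}([h^3])$ are components of classes over $K$, hence their ranks and degrees are constant. These numbers are invariant under field extensions, so the summands of $\Phi_{k_i}^{-1}([z_i])$ also have constant ranks and degrees. By Proposition \ref{pCurve} there is $\xi\in K_0(X)$ with components $[z_i]$.

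Choose a finite extension $L$ of $K$ such that $X_L$ is $L$--rational with a rational point $x$, and each $\cA^j_L$ is the endomorphism algebra of a vector bundle. The field $L$ is an ultraproduct of fields $l_i\supseteq k_i$ with the same properties. The degree is injective on the group $\CH_0$ of a smooth projective rational variety. Thus the components of $\xi_L-\delta[x]$ are zero.

Via $\Phi_L$ and Morita equivalence, $K_0(X_L)$ is a direct sum of copies of $\bZ$ and of Picard groups of curves. A line bundle on a curve with trivial components has degree $0$ and a non--zero section, so it is trivial. We deduce that $\xi_L=\delta[x]$.

It follows that $\rk(\xi)=0$, $c_1(\xi)=0$ and $c_2(\xi)_L=0$. In particular $c_2(\xi)$ has finite order. Let $m$ be the odd part of this order, and set
$$
\xi':=\xi+\frac{m-1}2(\xi+\xi^\vee).
$$
By Equalities \eqref{eqChern} the components of $\xi'$ are again the $[z_i]$. We have $c_2(\xi^\vee)=c_2(\xi)$, and $c_2$ is additive on classes with $c_1=0$. Thus $c_2(\xi')=mc_2(\xi)$, and $\xi'$ has all the required properties.
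\end{proof}

The components of $c_2(\xi)$ vanish, but we need that $c_2(\xi)$ itself is zero. To this end we consider the following condition on a threefold $Y$ over a field $F$.
\begin{itemize}
\item[$(*)$] There is an extension $F'$ of $F$ of finite odd degree such that the kernel of $H^3(F',\bZ/2)\to H^3(F'(Y),\bZ/2)$ consists of symbols.
\end{itemize}

\begin{proposition}
\label{pLift}
With the notation above, the following assertions hold:
\begin{enumerate}
\item the classes $2z_i$ are the components of an element of $\CH_0(X)$;
\item if $X$ satisfies $(*)$, then the classes $z_i$ are the components of an element of $\CH_0(X)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\xi$ be as in Lemma \ref{lLift}. The components of $c_3(\xi)$ are the $2z_i$ by Equalities \eqref{eqChern}, which proves the first assertion.

Assume $(*)$. By Sequence \eqref{seqDescent} there is a unique $\gamma\in H^4(K,\bZ(2))$ with
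$$
p^*\gamma=\cl(c_2(\xi)).
$$
It is killed by a power of $2$. It vanishes over $K(X)$, because a cycle class vanishes off the support of the cycle. Its components satisfy $p_i^*\gamma_i=\cl(c_2([z_i]))=0$. Hence $\gamma_i=0$, by Sequence \eqref{seqDescent} for $X_i$.

Suppose that $\gamma\ne0$. Then some multiple $\vartheta$ of $\gamma$ has order $2$. We regard it as a non--zero element of $H^3(K,\bZ/2)$, which vanishes over $K(X)$ and has zero components. Let $K'$ be the extension given by $(*)$, and write it as the ultraproduct of fields $k_i'\supseteq k_i$. Then $\vartheta_{K'}$ is a symbol $(a,b,c)$.

The symbols $(a_i,b_i,c_i)$ vanish, so the forms $\langle\!\langle a_i,b_i,c_i\rangle\!\rangle$ are isotropic over $k_i'$. Thus $\langle\!\langle a,b,c\rangle\!\rangle$ is isotropic over $K'$, i.e. $\vartheta_{K'}=0$. Since $[K':K]$ is odd, we get $\vartheta=0$, a contradiction.

Therefore $\gamma=0$, and the injectivity of $\cl$ gives $c_2(\xi)=0$. It follows that $\xi=[w]$ for some $w\in\CH_0(X)$. Then $[w_i]=[z_i]$ in $K_0(X_i)$, whence $w_i=z_i$ by Theorem \ref{tInjective}.
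\end{proof}

\section{Effectivity of zero--cycles}
\label{sSymbols}
It remains to check Condition $(*)$. Notice that, if a threefold $Y$ over $F$ has odd index, then $H^3(F,\bZ/2)\to H^3(F(Y),\bZ/2)$ is injective, by specialization and corestriction.

\begin{proposition}
\label{pSymbols}
Let $X$ be an admissible threefold over a field $k$, not of type $V_4$ or $X_9$.

Then $X$ satisfies $(*)$.
\end{proposition}
\begin{proof}
For the types $\bP^3$ and $V_5$ the degree of $h^3$ is odd, so there is nothing to prove.

Assume that $X$ contains a smooth conic over an extension $k'$ of odd degree. A class vanishing over $k'(X)$ also vanishes over the function field of the conic, hence it is a symbol. This settles the type $Q$, by taking a plane section. It also settles the type $X_{12}$. Indeed the Hilbert scheme of conics on $\overline X$ is then $\bP^2$, and the general conic is smooth (see \cite{K--P--S}, Theorem 1.1.1). Thus the Hilbert scheme of conics on $X$ is a Severi--Brauer surface, and it has dense rational points over an extension of degree $1$ or $3$.

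For the types $X_7$ and $X_{10}$ we find a $3$--fold Pfister form $\pi$ over $k$ such that $X$ has odd index over the function field $F$ of the quadric $\pi=0$. This is enough: a class in $H^3(k,\bZ/2)$ vanishing over $k(X)$ vanishes over $F(X)$, hence over $F$, so it is a symbol. We use S. Mukai's models of these threefolds (see \cite{Mu1}, \cite{Mu2}, \cite{B--K--M}; see also \cite{Ku2} for families).

Let $X$ be of type $X_7$. The space $V$ of quadrics containing $X\subseteq\bP^8$ has dimension $10$. Up to scalars these quadrics satisfy a unique quadratic relation, which is non--degenerate and so defines a quadratic form $q$ on $V$. The quadrics singular at a point of $X$ form a maximal isotropic subspace. In this way $X$ is embedded in a component $\Sigma$ of the Grassmannian of such subspaces, and $\overline X$ is a linear section of codimension $7$ of the spinor tenfold $\overline\Sigma$. All these data are defined over $k$.

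The form $q$ is hyperbolic over $k(X)$. The field $k$ is algebraically closed in $k(X)$, and $\Br(k)\to\Br(k(X))$ is injective because $\Pic(X)=\Pic(\overline X)$. Hence $q$ has trivial discriminant and Clifford invariant. Thus it is the sum of a hyperbolic plane and a multiple of a $3$--fold Pfister form $\pi$. Over $F$ the form $q$ is split, so $\Sigma_F$ has Schubert varieties defined over $F$. The two of dimension $7$ have degrees $5$ and $7$, and they restrict to zero--cycle classes of odd degree on $X_F$.

Let $X$ be of type $X_{10}$. On $\overline X$ there is a unique Mukai bundle $\cU$ of rank $2$, which embeds $\overline X$ in the Grassmannian of $2$--planes of the $7$--dimensional space $H^0(\overline X,\cU^\vee)^\vee$. Up to scalars there is a unique alternating $3$--form on this space whose contraction with each of these $2$--planes is zero. Its zero locus $\overline\Sigma$ in the Grassmannian is the adjoint fivefold of $G_2$, and $\overline X$ is a linear section of codimension $2$ of $\overline\Sigma$.

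Being canonical, the embedding $\overline X\subseteq\overline\Sigma$ descends to an embedding $X\subseteq\Sigma$ over $k$. Since $\operatorname{Aut}(\overline\Sigma)=G_2$, the variety $\Sigma$ is the twist of the split form by an octonion algebra. Let $\pi$ be the norm form of this algebra. Then $\Sigma_F$ is split. Its Schubert surface is a cone over a twisted cubic, so it restricts to a class of degree $3$ on $X_F$.
\end{proof}

\begin{lemma}
\label{lLinked}
An ultraproduct $K$ of $3$--linked fields $k_i$ is $3$--linked.
\end{lemma}
\begin{proof}
Since $H^3(K,\bZ/2)$ is generated by symbols, it suffices to show that any two $3$--fold Pfister forms over $K$ have a common $2$--fold Pfister factor. This means that there are non--zero $a,b,c,c'$ and isometries of the two forms with $\langle\!\langle a,b,c\rangle\!\rangle$ and $\langle\!\langle a,b,c'\rangle\!\rangle$. We thus have a finite system of equations and inequations. It is solvable over the $k_i$ by hypothesis, hence over $K$.
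\end{proof}

\medbreak
\noindent{\it Proof of Theorems \ref{tMain} and \ref{tTwo}.}
We treat the four assertions together. Set $\varepsilon:=2$ for assertion (1) of Theorem \ref{tTwo}, and $\varepsilon:=1$ otherwise. In assertion (3) we keep $d$ fixed.

Assume that one of the assertions fails. Then we find fields $k_i$, admissible threefolds $X_i$ over $k_i$ satisfying its hypotheses, and classes $u_i\in\CH_0(X_i)$ such that $\deg(u_i)\ge i$ and $\varepsilon u_i$ is not effective. Let $K$ be the ultraproduct of the $k_i$.

The type of $X_i$ is constant. Thus the $X_i$, embedded by $\vert h\vert$, define points of a single Hilbert scheme, which is projective over $\bQ$. These points determine a $K$--point, i.e. a subscheme $X$ over $K$ with components $X_i$. Smoothness, geometric connectedness and the relation between $K_X$ and $h$ are constructible conditions, and Betti numbers are constant in connected smooth families. Hence $X$ is an admissible threefold of the same type.

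If $\varepsilon=1$, then $X$ satisfies $(*)$. For Theorem \ref{tMain} this is Proposition \ref{pSymbols}. For assertion (2) of Theorem \ref{tTwo} it follows from Lemma \ref{lLinked}. For assertion (3), the given closed points of the $X_i$ have constant odd degree, so they define a point of $X$ over an extension of $K$ of odd degree.

Write $u_i=z_i+n_ih^3$ with $0\le\deg(z_i)<\deg(h^3)$. Then $\deg(z_i)$ is constant and $n_i$ tends to infinity. By Proposition \ref{pLift} there is $w\in\CH_0(X)$ with components $\varepsilon z_i$.

Write $w=w^+-w^-$ with $w^+$ and $w^-$ effective cycles. For large $m$ we can cut $X$ with three hypersurfaces of degree $m$, vanishing to sufficiently high order on the support of $w^-$, and obtain a zero--cycle containing $w^-$. Hence $w+m^3h^3$ is effective, and so are its components $\varepsilon z_i+m^3h^3$. It follows that
$$
\varepsilon u_i=(\varepsilon z_i+m^3h^3)+(\varepsilon n_i-m^3)h^3
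$$
is effective as soon as $\varepsilon n_i\ge m^3$, a contradiction.

Finally, a closed point of odd degree $d$ yields a closed point of odd degree at most $d$ over each extension of the ground field. This gives the last assertion of Theorem \ref{tTwo}.
\qed
\medbreak

We obtain an analogue of the theorem of D. Coray on cubic surfaces (see \cite{Cor}). Let $N\ge1$ be a constant for which both theorems hold.

\begin{corollary}
Let $X$ be an admissible threefold over $k$. If $X$ is of type $V_4$ or $X_9$, assume that $k$ is $3$--linked.

Then $\CH_0(X)$ is generated by closed points of degree less than $N+22$. In particular, the index of $X$ is the greatest common divisor of the degrees of such points.
\end{corollary}
\begin{proof}
The class $h^3$ is effective of degree at most $22$. Adding a multiple of it to any given class, we can make the degree lie between $N$ and $N+21$, and the resulting class is effective.
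\end{proof}

\begin{example}
\label{eLinked}
If $k$ is $\mathbb R$ or a number field, then $H^3(k,\bZ/2)$ is the direct sum of one copy of $\bZ/2$ for each real place. Thus each of its elements has the form $(-1,-1,a)$, and $k$ is $3$--linked.

Assume that each quadratic form in $9$ variables over $k$ is isotropic. By the Arason--Pfister theorem, each non--zero anisotropic form in $I^3$ is then similar to a $3$--fold Pfister form, so $k$ is $3$--linked. This applies to $p$--adic fields and to function fields of complex varieties of dimension up to $3$ (see \cite{Lam}). It also applies to function fields of $p$--adic curves (see \cite{P--S} and \cite{Le}).
\end{example}

\begin{remark}
\label{rOpen}
Condition $(*)$ can fail for the type $V_4$, so our argument does not remove the hypotheses in Theorem \ref{tTwo}. Let $k:=\mathbb C((a_1))\dots((a_6))$. Choose subforms $q_1$ and $q_2$ of dimension $6$ of $\langle\!\langle a_1,a_2,a_3\rangle\!\rangle$ and $\langle\!\langle a_4,a_5,a_6\rangle\!\rangle$ respectively. After a general change of coordinates in $q_2$, the equations $q_1=q_2=0$ define a smooth threefold $X\subseteq\bP^5$.

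The class $(a_1,a_2,a_3)+(a_4,a_5,a_6)$ vanishes over $k(X)$. By Springer's theorems, the difference of the pure parts of the two Pfister forms is anisotropic over each extension of odd degree. Hence the class is not a symbol over any such extension.
\end{remark}

\end{document}
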